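# The second-order term in Ingham's problem for Beurling primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Révész proved that the zeros of a Beurling zeta function determine the error term in the prime number theorem in the form $x\exp(-(1\pm\varepsilon)\omega)$. We determine the exact range of the second-order term in this exponent. We sharpen the oscillation theorem to an explicit second-order term and show that its constant is optimal. We show that the constant $4/(1-\theta)$ in Broucke's upper bound is also optimal. Both optimality statements hold for every $1/2<\theta<1$. We also extend the upper bound to arbitrary zero-free regions and remove its logarithmic loss.

## 1. Introduction

A Beurling system is an unbounded sequence of real "primes" $1<p_1\le p_2\le\cdots$, together with the "integers" $n$ that they freely generate. The functions $N,\pi,\psi,\Lambda,\mu,\zeta$ have their usual meanings, and $\Delta(x)=\psi(x)-x$. We always assume Axiom A:
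$$N(x)=\kappa x+O(x^\theta),\qquad \kappa>0,\quad 0\le\theta<1 .$$
We write $v=\log x$ and $s=\sigma+it$. Zeros $\rho=\beta+i\gamma$ of $\zeta$ have $\beta>\theta$ and are counted with multiplicity. The number with $\beta\ge\sigma$ and $|\gamma|\le T$ is $N(\sigma,T)$.

Let $f:[0,\infty)\to(0,1]$ tend to $0$. Let $C_f$ be the curve $\sigma=1-f(\log|t|)$, and put
$$\omega(v)=\inf_{u\ge0}\,(f(u)v+u).$$
Note that $\omega(v)=o(v)$. If $f$ is $C^1$ and strictly convex, then for large $v$ the infimum is attained at the point $u_0=u_0(v)$ where $f'(u_0)=-1/v$. In that case put
$$\lambda(v)=\frac{u_0f(u_0)}{1-\theta}=o(\omega(v)).$$

### Previous results

Extending Pintz's theorems [P] for the rational primes, Révész [R, Theorems 5 and 6] proved the following. If no zero lies to the right of $C_f$, then $\Delta(x)\ll xe^{-(1-\varepsilon)\omega(v)}$. If $f$ is convex and infinitely many zeros lie to the right of $C_f$, then
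$$\Delta(x)=\Omega\big(xe^{-(1+\varepsilon)\omega(v)}\big).\tag{1.1}$$

For the rational primes, the upper bound was refined by Johnston [J] and Bellotti [Be]. For Beurling systems, the best results I know are Broucke's. He proved in [B1] that
$$N(1-\delta,T)\ll T^{4\delta/(1-\theta)}\log^9T\qquad(0<\delta\le\tfrac{1-\theta}2,\ T\ge2).\tag{1.2}$$
For convex, regularly varying $f$ (and certain slowly varying $f$) bounding a zero-free region, he deduced [B2, Theorem 1.5]
$$\Delta(x)\ll x\,\omega(v)^9\exp\big(-\omega(v)+(4+\varepsilon)\lambda(v)\big).\tag{1.3}$$
He also constructed systems with $N(x)=\kappa x+O(x^{1/2+\varepsilon})$ in which the second-order term reaches $(1-\varepsilon)u_0f(u_0)$ [B2, Theorem 1.6]. This leaves a factor of at least $8$ between the constants. He showed further that $\varepsilon$ cannot be $0$ in (1.1).

### New results

**Theorem 1.** Let $f\to0$ be arbitrary. Suppose that no zero of sufficiently large height lies to the right of $C_f$. Then
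$$\Delta(x)\ll x\,\sup_{u\ge0}\ (2+uf(u))^{30}\exp\Big(-f(u)v-u+\frac{4uf(u)}{1-\theta}\Big).$$

In particular, if $uf(u)$ is bounded, then $\Delta(x)\ll xe^{-\omega(v)}$ with no loss. For example, a zero-free region $\sigma>1-c/\log|t|$ gives $\Delta(x)\ll x\exp(-2\sqrt{c\log x})$.

Call $f$ *admissible* if it is $C^1$, strictly convex and decreasing to $0$, with $uf(u)\to\infty$ and $f(u+o(u))\sim f(u)$. Call it *regular of index* $\alpha\in(0,1)$ if moreover it is $C^2$ and
$$uf'(u)/f(u)\to-\alpha,\qquad uf''(u)/f'(u)\to-\alpha-1 .$$
Typical examples equal $cu^{-\alpha}(\log u)^a$ for large $u$. Put
$$c_\alpha=\frac{\alpha}{2(1-\alpha)} .$$

**Theorem 2.** Let $f$ be regular of index $\alpha$. Suppose that zeros of arbitrarily large height lie on or to the right of $C_f$. Then for every $\varepsilon>0$,
$$\Delta(x)=\Omega_\pm\Big(x\exp\big(-\omega(v)-(c_\alpha+\varepsilon)\lambda(v)\big)\Big).$$

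**Theorem 3.** Let $1/2<\theta<1$. In each case below there is a system satisfying Axiom A with exponent $\theta$, with zeros of arbitrarily large height on $C_f$ and none to its right, such that the stated estimate holds for every $\varepsilon>0$.

* **(a)** $f$ is admissible, and $\Delta(x)=\Omega_\pm\big(x\exp(-\omega(v)+(4-\varepsilon)\lambda(v))\big)$.
* **(b)** $f$ is regular of index $\alpha$, and $\Delta(x)\ll x\exp(-\omega(v)-(c_\alpha-\varepsilon)\lambda(v))$.

Suppose $f$ is regular and a system has zeros of arbitrarily large height on $C_f$ and none to its right. Then Theorem 2 and (1.3) give
$$\boxed{\ -\frac{\alpha}{2(1-\alpha)}\ \le\ \limsup_{x\to\infty}\frac{\log(|\Delta(x)|/x)+\omega(v)}{\lambda(v)}\ \le\ 4\ }$$
and Theorem 3 shows that **both endpoints are attained** for every $\theta\in(1/2,1)$. For curves of Vinogradov–Korobov shape ($\alpha=2/3$), the endpoints are $-1$ and $4$.

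The proof of Theorem 3(a) also shows that the constant $4$ in the density theorem (1.2) is optimal. Theorems 1 and 2 hold for all $\theta\in[0,1)$. I do not prove optimality for $\theta\le1/2$, where the discretization used in Section 5 is too weak.

## 2. Preliminaries

Implied constants, and constants $c>0$, may depend on the system, on $f$, and on parameters declared fixed. For fixed $\sigma_0\in(\theta,1)$ we use the following known facts; see [R, §§1, 3] and [B2, §§1, 3].

* **(Z1)** For $y\ge1$ and $\sigma_0\le\sigma\le2$, partial summation gives
$$\zeta(s)=\sum_{n\le y}n^{-s}+\frac{\kappa y^{1-s}}{s-1}+O(|s|y^{\theta-\sigma}).$$
Hence $\log|\zeta(s)|\le\frac{\max(0,1-\sigma)}{1-\theta}\log t+O(\log\log t)$ for large $t$. Also $|\zeta(s)|\ge1/\zeta(\sigma)$ for $\sigma>1$.
* **(Z2)** There are $O(\log(|t|+2))$ zeros with $\beta\ge\sigma_0$ and $|\gamma-t|\le1$. Every zero satisfies $1-\beta\gg1/\log(|\gamma|+2)$. Moreover $\Delta(x)\ll xe^{-c\sqrt{\log x}}$, so the estimates of Chebyshev and Mertens hold.
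* **(Z3)** For $4\le T\le x$,
$$\Delta(x)=-\sum_{\beta\ge\sigma_0,\ |\gamma|\le T}\frac{x^\rho}{\rho}+O\big((x^{\sigma_0}+x/T)\log^3x\big).$$
* **(Z4)** There is a broken line in the strip $(\theta+\sigma_0)/2\le\sigma\le\sigma_0$, of bounded length per unit height, on which $\zeta'/\zeta\ll\log^2(|t|+2)$. The same bound holds on arbitrarily high horizontal segments joining this line to $\sigma=2$.

The next lemma adapts Heath-Brown's Jensen-type argument [HB, §3].

**Lemma 1.** Fix a small $\eta>0$. Let $t$ be large and $|\sigma-1|\le\eta$. Suppose all zeros with $|\gamma-t|\le1$ have $\beta<\sigma$. Then
$$-\Re\frac{\zeta'}{\zeta}(s)\le\Big(\frac1{2(1-\theta)}+O(\eta)\Big)\log t-\sum_{|\rho-s|\le\eta}\Re\frac1{s-\rho},$$
with an implied constant independent of $\eta$, and
$$\Big(\frac{\zeta'}{\zeta}\Big)'(s)=-\sum_{|\rho-s|\le\eta}\frac1{(s-\rho)^2}+O_\eta(\log t).$$

*Proof.* Put $a=1+1/\log t+it$. Choose $r\in[\frac{1-\theta}3,\frac{1-\theta}2]$ so that no zero lies on $|z-a|=r$. Write $\zeta=g\prod B_\rho$, where the product is over the $O(\log t)$ zeros inside this circle and
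$$B_\rho(z)=\frac{r(z-\rho)}{r^2-\overline{(\rho-a)}(z-a)} .$$
Then $g$ has no zeros in the disc, $|g|=|\zeta|$ on the circle, and $|g(a)|\ge|\zeta(a)|$. By (Z1) and the Borel–Carathéodory theorem, $(g'/g)'\ll\log t$ on $|z-a|\le r/2$.

Use the upper bound in (Z1) on the left half of the circle and the lower bound on the right half. This gives
$$-\Re\frac{g'}g(a)=-\frac1{\pi r}\int_0^{2\pi}\cos\varphi\,\log|\zeta(a+re^{i\varphi})|\,d\varphi\le\frac{\log t}{2(1-\theta)}+O(\log\log t).$$
Replacing $a$ by $s$ on the left costs $O(\eta\log t)$. Next,
$$\Re\frac{B_\rho'}{B_\rho}(s)=(\sigma-\beta)\big(|s-\rho|^{-2}-r^{-2}\big)+O(\eta).$$
This is always at least $-O(\eta)$, and it equals $\Re\frac1{s-\rho}+O(\eta)$ when $|s-\rho|\le\eta$. The first claim follows. The second follows from $(B_\rho'/B_\rho)'(s)=-(s-\rho)^{-2}+O(1)$. ∎

Take $\sigma=1+d$, where $\zeta'/\zeta\ll1/d$. For small $d>0$ and large $|t|$ we obtain
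$$\#\{\rho:|\rho-1-it|\le d\}\ll1+d\log|t|.\tag{2.1}$$

**Notation for Sections 4–7.** For admissible $f$ and a parameter $L\to\infty$, put
$$\delta=f(L),\qquad v_0=-1/f'(L),\qquad \lambda=\lambda(v_0)=\frac{\delta L}{1-\theta}.$$
Then $\omega(v_0)=\delta v_0+L$. Convexity gives $u|f'(u)|\le2f(u/2)\to0$, so
$$v_0/L\to\infty,\qquad f(L+O(1))=\delta+o(1/L).\tag{2.2}$$

If $f$ is regular, then $\delta=L^{-\alpha+o(1)}$ and $v_0\sim L/(\alpha\delta)$. Differentiating $f'(u_0)=-1/v$ and $\omega'(v)=f(u_0)$ gives
$$\frac{vu_0'}{u_0}\to\frac1{1+\alpha},\qquad -\omega''(v)\asymp\frac{u_0}{v^2},\qquad \frac{v\lambda'(v)}{\lambda(v)}\to\frac{1-\alpha}{1+\alpha}.$$
Write $v=v_0(1+y)$. Taylor's formula for $|y|\le1/2$, and convexity beyond that range, give for large $v$
$$E(v):=\delta v+L-\omega(v)\asymp L\min(y^2,|y|).\tag{2.3}$$
Also $\lambda(v)\ll(1+|y|)\lambda$, and $\lambda(v)\sim\lambda$ when $y\to0$.

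## 3. Proof of Theorem 1

**Proposition 2.** For $0<\delta\le(1-\theta)/2$ and $T\ge2$,
$$N(1-\delta,T)\ll(2+\delta\log T)^{27}\,T^{4\delta/(1-\theta)} .$$

*Proof.* We combine Barban–Vehov and Selberg weights, as in the classical log-free estimates of Selberg, Jutila and Graham.

Let $T$ be large, and put $\mathcal L=\log T/(1-\theta)$ and $\ell=\delta\mathcal L$. If $\ell\ge\mathcal L^{1/3}$, the claim follows from (1.2). By monotonicity in $\delta$, we may therefore assume $1\le\ell\le\mathcal L^{1/3}$. Define
$$R=e^{1/\delta},\qquad X=(TR^3)^{1/(1-\theta)},\qquad D=XR^2,\qquad W=DX .$$
Then $R\ge\exp(\mathcal L^{2/3})$, $\log W\asymp\mathcal L$ and $W^\delta\asymp e^{2\ell}$. By (Z2), the zeros being counted have $|\gamma|\ge R^c$.

*Selberg weights.* There are real $\xi_d$, supported on squarefree $d\le R$, with $\xi_1=1$, $|\xi_d|\le1$ and
$$\sum_{d,e}\frac{\xi_d\xi_e}{[d,e]}\le\Big(\sum_{n\le R}\frac1n\Big)^{-1}\ll\delta .$$
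Selberg's construction of these weights uses only unique factorization. Put $b(n)=\sum_{d\mid n}\xi_d$. For $x\ge X/2$, Axiom A gives
$$\sum_{x<n\le xe^{1/(2T)}}b(n)^2\ll\frac{\delta x}T+x^\theta R^2\ll\frac{\delta x}T.\tag{3.1}$$

*Barban–Vehov weights.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$a(n)=\sum_{d\mid n}\mu(d)\chi(\delta\log(d/X)).$$
Then $a(1)=1$, and $a(n)=0$ for $1<n\le X$.

The function $e^y\chi(\ell y-\delta\log X)$ is supported in $y\le O(1)$. Both it and its fourth derivative have $L^1$ norm $O(\ell^4)$. Fourier inversion therefore gives, with $w=(1+it)/\mathcal L$,
$$a(n)=\int_{\mathbb R}h(t)\prod_{p\mid n}(1-p^{-w})\,dt,\qquad h(t)\ll\ell^4(1+|t|)^{-4}.$$
Since $|1-p^{-w}|\le\min(2,|w|\log p)$, Mertens' estimates give
$$\sum_{n\le W}\frac1n\prod_{p\mid n}|1-p^{-w}|^2\le\prod_{p\le W}\Big(1+\frac{|1-p^{-w}|^2}{p-1}\Big)\ll(1+|t|)^4 .$$
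By Minkowski's inequality,
$$\sum_{n\le W}a(n)^2/n\ll\ell^8.\tag{3.2}$$

*Zero detection.* We have $a(n)b(n)=\sum_{d\mid n}m(d)$, where $m$ is supported on squarefree $d\le D$ and
$$\sum_d|m(d)|/d\le\prod_{p\le D}(1+3/p)\ll\mathcal L^3 .$$
At a zero $\rho$ being counted, apply (Z1) with $y=W/d$, multiply by $m(d)d^{-\rho}$, and sum over $d$. This gives
$$\sum_{n\le W}a(n)b(n)n^{-\rho}\ll\mathcal L^3W^\delta\big(|\gamma|^{-1}+T(D/W)^{1-\theta}\big)=o(1).$$
So $P(s)=\sum_{X<n\le W}a(n)b(n)n^{-s}$ satisfies $|P(\rho)|\ge1/2$.

*Counting.* Gallagher's lemma [G, Lemma 1] holds for arbitrary real frequencies. It gives
$$\int_{-2T}^{2T}|P(\sigma+it)|^2dt\ll T^2\int_0^\infty\Big|\sum_{\substack{X<n\le W\\ x<n\le xe^{1/(2T)}}}\frac{a(n)b(n)}{n^\sigma}\Big|^2\frac{dx}x .$$
By Cauchy–Schwarz, (3.1) and (3.2), for $\sigma\ge1-\delta-1/\mathcal L$ this is
$$\ll\delta\sum_{n\le W}a(n)^2n^{1-2\sigma}\ll\delta\ell^8e^{4\ell}.$$
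By subharmonicity, the integral of $|P|^2$ over the disc of radius $1/\mathcal L$ about each zero is $\gg\mathcal L^{-2}$. These discs lie in a vertical strip of width $3\delta$, and by (2.1) each point lies in $O(\ell)$ of them. Hence
$$N(1-\delta,T)\ll\ell\,\mathcal L^2\,\delta\cdot\delta\ell^8e^{4\ell}=\ell^{11}e^{4\ell}.\qquad∎$$

*Proof of Theorem 1.* Put $w(y)=(2+y)^{30}e^{4y/(1-\theta)}$. Let $M$ be the supremum in the theorem and write $\omega=\omega(v)$. Then $M\ge e^{-\omega}=x^{-o(1)}$.

Choose $\sigma_0\ge(1+\theta)/2$ so that $N(\sigma_0,T)\ll T^{1/4}$, and apply (Z3) with $T=x$. The error term and the zeros of bounded height contribute $O(x^{1-c})$.

For every other zero put $\delta=1-\beta$ and $u=\log|\gamma|$, so that $\delta\ge f(u)$. It remains to show that $\sum e^{-\delta v-u}\ll M$. The zeros with $\delta v+u\ge2\omega$ contribute at most $e^{-\omega}\sum|\gamma|^{-1/2}\ll M$.

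The remaining zeros satisfy $\omega\le\delta v+u<2\omega$. For them $u=o(v)$, so $e^{-\delta v}w(\delta u)$ is a decreasing function of $\delta$. Therefore
$$e^{-\delta v-u}\le M/w(\delta u).$$

Fix an integer $j\ge1$ and consider the remaining zeros with $j-1\le\delta u<j$. One of $u$ and $\delta v$ lies in $[\omega/2,2\omega]$. Cut this range into $O(j)$ intervals whose endpoints have ratio at most $1+1/j$. The zeros in question are then covered by $O(j)$ sets $\{\delta\le\delta^*,\ u\le u^*\}$ with $\delta^*u^*\le j+1$. By Proposition 2 their number is $O(j^{28}e^{4j/(1-\theta)})$. Hence $\sum1/w(\delta u)\ll\sum j^{-2}\ll1$. ∎

## 4. Proof of Theorem 2

Take a zero of large ordinate $e^L$ with real part at least $1-\delta$, where $\delta=f(L)$.

**Step 1: a locally rightmost zero.** As in [R, §6], move to a zero of strictly larger real part whenever there is one whose ordinate is within $e^{L/2}$ of the current ordinate. Since $N(1-\delta,2e^L)=e^{o(L)}$, this process stops after $e^{o(L)}$ steps. It ends at a zero $\rho_0$ with
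$$\beta_0\ge1-\delta,\qquad\gamma_0\sim e^L,\qquad \beta\le\beta_0\ \text{ for all zeros with }|\gamma-\gamma_0|\le e^{L/2}.\tag{4.1}$$

**Step 2: it has few neighbours.** Put $r=\delta/\log^2L$. We claim that
$$\#\{\rho:|\rho-\rho_0|\le r\}\le(1+o(1))\,\lambda/\log\lambda.\tag{4.2}$$
We use the positivity of the Fejér kernel, as in [HB] and [S].

Let $U=\delta^{-1}\log(\lambda/\log\lambda)$, so that $rU\to0$, and let $s=\rho_0+r$. In the integral
$$\frac1{2\pi i}\int_{(2)}-\frac{\zeta'}{\zeta}(s+z)\frac{e^{Uz}}{Uz^2}\,dz,$$
move $s+z$ to the line in (Z4). The new integral and the pole of $\zeta$ contribute $o(1)$. Summing over the zeros to the right of that line, we get
$$\sum_{n\le e^U}\frac{\Lambda(n)}{n^s}\Big(1-\frac{\log n}U\Big)=-\frac{\zeta'}\zeta(s)-\frac1U\Big(\frac{\zeta'}\zeta\Big)'(s)-\sum_\rho\frac{e^{U(\rho-s)}}{U(\rho-s)^2}+o(1).$$
The left side is $O(e^{\delta U}/\delta)=o(L)$.

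Fix a small $\eta>0$. By (4.1) and (Z2), the zeros with $|\rho-s|>\eta$ contribute $O_\eta(L/U+e^{\delta U}Le^{-L/2})=o(L)$ to the last sum. Lemma 1 now yields
$$\sum_{|\rho-s|\le\eta}\Re F(s-\rho)\le\Big(\frac1{2(1-\theta)}+O(\eta)\Big)L,$$
where
$$F(z)=\frac1z-\frac{1-e^{-Uz}}{Uz^2}=\int_0^U\Big(1-\frac wU\Big)e^{-zw}\,dw .$$
We have $\Re F\ge0$ on the imaginary axis, and hence on $\Re z\ge0$. So every term in the sum is nonnegative. Each zero counted in (4.2) contributes $(1+o(1))U/2$. Since $\eta$ is arbitrary and $L/((1-\theta)U)\sim\lambda/\log\lambda$, the claim (4.2) follows.

**Step 3: a power sum.** Let $n\sim\lambda/\log\lambda$ be an integer at least as large as the left side of (4.2). Put
$$y_0=\frac{\delta^{1/2}}{\log L},\qquad K=\lceil n/y_0\rceil=L^{1-\alpha/2+o(1)},\qquad a=\frac{v_0}K,\qquad h=y_0a\asymp\frac1{\delta\log L}.$$
For $K<k\le K+n$, let $\nu_k$ be the $k$-fold convolution of the uniform probability measure on $[a,a+h]$. It is supported in $I=[v_0,(1+3y_0)v_0]$. Put
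$$Z(z)=e^{az}\int_0^1e^{hzy}\,dy .$$
By (Z3) with $T=e^{v_0}$, for $\Re s=\beta_0$ we have
$$J_k(s):=\int\Delta(e^v)e^{-sv}\,d\nu_k(v)=-\sum_{\beta\ge\sigma_0,\ |\gamma|\le T}\frac{Z(\rho-s)^k}\rho+O(e^{-cv_0}).\tag{4.3}$$

We use two elementary bounds:
$$|Z(z)|\le\exp\big(-c\min(1,|hz|^2)\big)\qquad(\Re z\le0),\tag{4.4}$$
$$|Z(z)|^k\le e^{2v_0\max(0,\Re z)}\,(2/|hz|)^k .\tag{4.5}$$
For (4.4), use $\log\int_0^1e^{wy}dy=w/2+w^2/24+O(|w|^4)$ for small $w$. Away from $w=0$, the modulus of this integral is bounded away from $1$ in $\Re w\le0$.

Turán's second main theorem [T] states that if $\max_{j\le n}|z_j|=1$, then
$$\max_{K<k\le K+n}|z_1^k+\dots+z_n^k|\ge\Big(\frac n{8e(K+n)}\Big)^n .$$
Apply it to the numbers $Z(\rho-\rho_0)$ with $|\rho-\rho_0|\le r$, adding terms $z_j=0$ if necessary. Note that $\log(1/y_0)\sim\frac\alpha2\log L$ and $\log\lambda\sim(1-\alpha)\log L$. We obtain a $k$ with
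$$\Big|\sum_{|\rho-\rho_0|\le r}Z(\rho-\rho_0)^k\Big|\ge(cy_0)^n=e^{-(c_\alpha+o(1))\lambda}.$$

Now consider $\rho_0J_k(\rho_0)$. For the zeros just treated, $\rho_0/\rho=1+O(e^{-L})$. The other zeros contribute as follows.

* Those with $r<|\rho-\rho_0|\le1$ give $O(L\exp(-cK/\log^6L))$, by (4.1) and (4.4).
* The others with $|\gamma-\gamma_0|\le e^{L/2}$ give $O(L(2/h)^K)$, by (4.1) and (4.5).
* The rest give $O(\exp(O(L)-KL/2))$, by (4.5) and $\delta v_0\ll L$.

All of these are negligible, because $\lambda=L^{1-\alpha+o(1)}$. Therefore
$$\int|\Delta(e^v)|e^{-\beta_0v}\,d\nu_k(v)\ge|J_k(\rho_0)|\ge e^{-L-(c_\alpha+o(1))\lambda}.\tag{4.6}$$

**Step 4: both signs.** Take $s=\beta_0$ in (4.3). By (Z2), the $e^{o(L)}$ zeros with $|\gamma|\le\exp(L^{3\alpha/4})$ have $\beta_0-\beta\gg L^{-3\alpha/4}$. For them,
$$|Z(\rho-\beta_0)|^k\le e^{-v_0(\beta_0-\beta)}\le\exp(-L^{1+\alpha/4+o(1)}).$$
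By (4.5), the other zeros contribute at most $\exp(O(L)-\frac12KL^{3\alpha/4})$ in total, which is a bound of the same form. Hence $J_k(\beta_0)=O(e^{-2L})$.

So the positive and negative parts of $\Delta$ each supply at least a third of the integral in (4.6). For each sign there is therefore a $v\in I$ with
$$\pm\Delta(e^v)\ge\exp\big(v-\delta v-L-(c_\alpha+o(1))\lambda\big).$$
On $I$, (2.3) gives $\delta v+L=\omega(v)+o(\lambda)$, and also $\lambda(v)\sim\lambda$. This proves Theorem 2. ∎

## 5. Constructing systems

We use a variant of the Diamond–Montgomery–Vorhauer factor [DMV], which Broucke [B2] used to produce interfering zeros. Our variant carries a complex coefficient. From now on $\theta\in(1/2,1)$, and $\rho=\beta+i\gamma$ denotes a parameter with $1/2\le\beta<1$.

Fix $0<\varepsilon<1/4$. Let $\phi=\varepsilon^{-1}\mathbf 1_{[1,1+\varepsilon]}$ and $\Phi(z)=\int\phi(y)e^{-zy}dy$. For $0<|b|\le1$ and large $V$, define
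$$G_{b,\rho}(s)=1-b\,\Phi(V(s-\rho)),\qquad g_b(y)=y\sum_{k\ge1}\frac{b^k}k\phi^{*k}(y),$$
$$I_{b,\rho}(v)=\rho e^{-\rho v}\int_0^ve^{\rho w}g_b(w/V)\,dw .$$
Expanding the logarithm gives, for $\sigma>1$,
$$\log G_{b,\rho}(s)=-\int_0^\infty e^{(\rho-s)w}g_b(w/V)\,\frac{dw}w.\tag{5.1}$$

**Lemma 3.**

1. Uniformly in $b$, we have $|g_b|\le g_1\le2/\varepsilon$ and $I_{b,\rho}(v)\ll1$. For $v\ge4V$ we have $I_{b,\rho}(v)\ll|b|^{v/(4V)}+e^{-v/4}$. All zeros of $G_{b,\rho}$ satisfy $\sigma\le\beta-\log(1/|b|)/(2V)$.
2. If $b$ is a fixed root of unity, then $I_{b,\rho}(v)=\mathbf 1_{b=1}+O(e^{-cv/V})$. Moreover $G_{b,\rho}$ has no zero in $\sigma\ge\beta-c/V$, except for the zero $s=\rho$ when $b=1$.

*Proof.* The identity $y\phi^{*k}=k\,(y\phi)*\phi^{*(k-1)}$ gives
$$g_b=by\phi+b\,\phi*g_b .$$
So for $y>1+\varepsilon$, the value $g_1(y)$ is an average of earlier values. Hence $g_1\le2/\varepsilon$. Only terms with $k\ge y/2$ contribute to $g_b(y)$, so $|g_b(y)|\le|b|^{y/2}g_1(y)$.

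Apart from two bounded jumps, at $1$ and $1+\varepsilon$, the function $g_b$ is Lipschitz with
$$g_b'(y)=b\phi(y)+b\varepsilon^{-1}\big(g_b(y-1)-g_b(y-1-\varepsilon)\big).\tag{5.2}$$
Integration by parts gives
$$I_{b,\rho}(v)=g_b(v/V)-\int_0^ve^{-\rho(v-w)}\,dg_b(w/V).\tag{5.3}$$
The bounds for $I_{b,\rho}$ in part 1 follow; for the second one, split the integral at $v/2$. The claim about zeros follows from $|\Phi(z)|<1$ for $\Re z>0$ and $|\Phi(z)|\le e^{-2\Re z}$ for $\Re z\le0$.

For part 2, note that $|\Phi(z)|<1$ when $\Re z\ge0$ and $z\ne0$. Also $\Phi,\Phi'\ll1/|z|$ on $\Re z\ge-1$. So $1-b\Phi$ has no zero in some half-plane $\Re z\ge-c$, except for a simple zero at $0$ when $b=1$.

The Laplace transform of $g_b-by\phi$ is $-b^2\Phi\Phi'/(1-b\Phi)$. It is $O(|z|^{-2})$ at infinity and has residue $\mathbf 1_{b=1}$ at $0$. Laplace inversion gives $g_b(y)=\mathbf 1_{b=1}+O(e^{-cy})$. Now use (5.2) and (5.3). ∎

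A *block* $\mathcal B$ is a finite family of pairs $(b,\rho)$, closed under complex conjugation, with common values of $\varepsilon$ and $V$. Put
$$P_{\mathcal B}(w)=\sum_{\mathcal B}e^{(\rho-1)w}g_b(w/V),\qquad D_{\mathcal B}(v)=-\int_0^ve^wP_{\mathcal B}(w)\,dw=-\sum_{\mathcal B}\frac{e^{\rho v}}\rho I_{b,\rho}(v).$$
Both functions are real and vanish on $[0,V)$.

A family of blocks $\mathcal B(L)$, with $\varepsilon$ fixed, is *good* if the following hold as $L\to\infty$, for some positive integer $n=n(L)$.

* **(B1)** $V=\dfrac{(1-\varepsilon)L}{(1+\varepsilon)(1-\theta)n}\to\infty$. There are $e^{o(V)}$ pairs, all with $|\gamma|=e^{L+o(L)}$.
* **(B2)** The pairs fall into clusters of size at most $n$. Ordinates within a cluster differ by at most $1$. Ordinates in different clusters differ by at least $e^{L-o(L)}$.
* **(B3)** $\sup_wP_{\mathcal B}(w)\le o(1)$.

Condition (B3) is only one-sided. This is essential in Section 6.

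**Lemma 4.** Let $\mathcal B_j(L)$, $j\ge1$, be good families. Let $L_j$ increase sufficiently fast, and put $\mathcal B_j=\mathcal B_j(L_j)$. Then there is a Beurling system satisfying Axiom A with exponent $\theta$ such that
$$\Delta(x)=\sum_jD_{\mathcal B_j}(v)+O(\sqrt x\log x).$$
Its zeros in $\sigma>\theta$ are exactly those of the factors $G_{b,\rho}$. Each such zero of $G_{b,\rho}$ has $|t-\gamma|\le|\gamma|/2$.

*Proof.* *The product.* For a pair in $\mathcal B(L)$ and $\sigma\ge\theta$, (B1) gives
$$|G_{b,\rho}(s)-1|\le\frac{2e^{(1-\varepsilon)L/n}}{1+|t-\gamma|}.$$
This proves the last assertion of the lemma.

It also shows that the product over one cluster differs from $1$ by $O\big(4^ne^{(1-\varepsilon)L}/(1+|t-\gamma|)\big)$, where $4^n=e^{o(L)}$. By (B2), these quantities sum to $o(1)$ over all clusters other than the one nearest to $t$. So the product $B$ over the whole block satisfies
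$$|B(s)-1|\le e^{(1-\varepsilon)L+o(L)}\sum_{\mathcal B}\frac1{1+|t-\gamma|}\qquad(\sigma\ge\theta).$$

Write $B_j$ for the product over $\mathcal B_j$. We can therefore choose $L_{j+1}>8L_j$ so large that
$$|B_j(s)-1|\le2^{-j}\qquad\big(\sigma\ge\theta,\ |t|\notin[e^{L_j/2},e^{2L_j}]\big),$$
$$\int_{\mathbb R}|B_j(\theta+it)-1|\exp\big(\log^{2/3}(|t|+2)\big)\frac{dt}{1+|t|}\le2^{-j}.\tag{5.4}$$
By (B1), (B3) and Lemma 3, we can also require
$$V_j\ge j,\qquad -e^{V_j/j}\le P_{\mathcal B_j}\le2^{-j-1},\qquad|D_{\mathcal B_j}(v)|\le2^{-j-1}e^v .$$
The product $B_\infty=\prod B_j$ converges locally uniformly on $\sigma\ge\theta$. For each $t$, at most one $j$ has $|B_j-1|>2^{-j}$. Hence $|B_\infty-1|\ll\sum_j|B_j-1|$.

*The primes.* Define
$$\Pi(e^v)=\int_0^v\Big(1-e^{-w}-\sum_jP_{\mathcal B_j}(w)\Big)\frac{e^w}w\,dw .$$
The integrand is nonnegative, and
$$\int_1^x\log y\,d\Pi(y)=x-1-v+\sum_jD_{\mathcal B_j}(v).\tag{5.5}$$
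So $\Pi(x)\to\infty$ and $\Pi(x)\ll x/\log x$. By (5.1), for $\sigma>1$,
$$\exp\int_1^\infty x^{-s}d\Pi(x)=\frac s{s-1}B_\infty(s).$$

Broucke and Vindas [BV, Theorem 1.2] proved the following. If $\Pi$ is nondecreasing, right-continuous and unbounded, with $\Pi(1)=0$ and $\Pi(x)\ll x/\log x$, then there are Beurling primes with $|\pi(x)-\Pi(x)|\le2$ and
$$\sum_{p\le x}p^{-it}-\int_1^xy^{-it}d\Pi(y)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}$$
for all $x\ge1$ and real $t$.

Take these primes. The formula for $\Delta$ follows from (5.5). Partial summation gives
$$\zeta(s)=\frac s{s-1}B_\infty(s)e^{Y(s)},$$
where $Y$ is holomorphic in $\sigma>1/2$ and is $O(\sqrt{\log(|t|+2)})$ in each half-plane $\sigma\ge\theta'>1/2$. This identifies the zeros.

*Axiom A.* We have
$$\int_x^{x+1}N(y)\,dy=\frac1{2\pi i}\int_{(2)}\zeta(s)\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\,ds,$$
and the kernel is $\ll x^\sigma|s|^{-1}\min(1,x/|s|)$. Split $B_\infty=1+(B_\infty-1)$.

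Move the first part to a line $\sigma=\theta'\in(1/2,\theta)$, where it is $O(x^{\theta'+o(1)})$. Move the second part to $\sigma=\theta$, crossing at the heights $\pm e^{3L_j}$, where $B_\infty$ is bounded. By (5.4) it is then $O(x^\theta)$.

The residues total $\kappa(x+\frac12)$, with $\kappa=B_\infty(1)e^{Y(1)}>0$. Since $N$ is monotone, $N(x)=\kappa x+O(x^\theta)$. ∎

## 6. Proof of Theorem 3(a)

We need about $e^{4\lambda}$ factors with $b=1$ without violating (B3). We take the coefficients $b$ from the Fourier transform of a parabola over a finite field, the Sidon set that goes back to Erdős and Turán. The term $k=1$ of $P_{\mathcal B}$ then has large spikes only of the harmless sign, and the Sidon property controls the terms $k\ge2$. A quadratic twist makes the coefficients at low frequencies small, which keeps their zeros to the left of $C_f$.

**Lemma 5.** Fix an integer $h\ge2$. There are an odd rational prime $p$ and an integer $J$ with the following property. For $r\ge1$ put
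$$q=p^r,\qquad Q=q^h,\qquad d=2rh,\qquad H=5Q^{1/2}q^{-1/4}.$$
Then there are trigonometric polynomials $F_0,F_1$ on $(\mathbb R/\mathbb Z)^d$, of degree less than $J/2$ in each variable, such that:

1. $F_0$ is real with mean zero, and $F_0+2|F_1|\le H$.
2. $\|F_j^{*k}\|_\infty\le H^k$ for $j=0,1$ and all $k\ge2$.
3. Exactly $(Q/q)^2$ coefficients of $F_1$ are $4p$-th roots of unity, and at least a proportion $1/(4p)$ of these equal $1$. All other coefficients of $F_1$, and all coefficients of $F_0$, have modulus at most $2q^{-1/4}$.

*Proof.* *Kernels.* Let $k_1(t)=\sum_{|m|<p/2}e^{2\pi imt}$. Choose a real trigonometric polynomial $k_0$ with $|k_1|\le k_0\le|k_1|+1$. Then
$$A:=\sup_t\frac1p\sum_{a=0}^{p-1}k_0(t-a/p)\ll\log p,$$
with an absolute constant, and $\int k_0\le A$. Fix $p$ so large that $A^{2h}\le p^{1/4}$. Then $A^d\le q^{1/4}$. Let $J$ exceed twice the degrees of $k_0$ and $k_1$.

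*Gauss sums.* Let $\operatorname{tr}:\mathbb F_Q\to\mathbb F_q$ be the trace, and let $\chi$ be a nontrivial additive character of $\mathbb F_q$. On $\Gamma=\mathbb F_Q^2$, with uniform probability measure, define
$$\varphi_j(x,y)=\chi\big(-j(\operatorname{tr}x)^2\big)\,\big(Q^2\mathbf 1_{y=x^2}-Q\big)\qquad(j=0,1).$$
A point of $\Gamma$ is a sum of two points of the parabola $y=x^2$ in at most two ordered ways. Hence
$$|\varphi_1|\le\varphi_0+2Q,\qquad\|\varphi_j\|_1\le2Q,\qquad\|\varphi_j*\varphi_j\|_\infty\le5Q^2.\tag{6.1}$$

Index the Fourier coefficients of $\varphi_j$ by $(l,m)\in\mathbb F_Q^2$. They vanish for $m=0$. For $m\ne0$ they are
$$S_j(l,m)=\sum_{x\in\mathbb F_Q}\chi\big(\operatorname{tr}(mx^2+lx)-j(\operatorname{tr}x)^2\big).$$
We have $|S_0(l,m)|=Q^{1/2}$.

The quadratic form $\operatorname{tr}(mx^2)-(\operatorname{tr}x)^2$ over $\mathbb F_q$ has radical $\{x:mx=\operatorname{tr}x\}$. There are two cases.

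* If $\operatorname{tr}(1/m)\neq1$, the radical is trivial and $|S_1|=Q^{1/2}$.
* If $\operatorname{tr}(1/m)=1$, the radical is $m^{-1}\mathbb F_q$. Then $S_1=0$ unless $\operatorname{tr}(l/m)=0$.

There are $(Q/q)^2$ pairs with $\operatorname{tr}(1/m)=1$ and $\operatorname{tr}(l/m)=0$. For these, diagonalize the form and complete squares. Each one-variable quadratic Gauss sum is $\sqrt q$ times a fourth root of unity. So $S_1$ is $q\cdot q^{(h-1)/2}=(qQ)^{1/2}$ times a $4p$-th root of unity.

*Transfer to the torus.* Identify $\Gamma$ with $(p^{-1}\mathbb Z/\mathbb Z)^d$, and put
$$(\varphi\star k)(\mathbf t)=\frac1{|\Gamma|}\sum_{\mathbf g\in\Gamma}\varphi(\mathbf g)\prod_{i=1}^dk(t_i-g_i).$$
Its coefficient at $\mathbf m\in\mathbb Z^d$ is $\hat\varphi(\mathbf m\bmod p)\prod_i\hat k(m_i)$. Define
$$F_0=-2(qQ)^{-1/2}\,\varphi_0\star k_0,\qquad F_1=\xi\,(qQ)^{-1/2}\,\varphi_1\star k_1 .$$
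Here $\xi$ is a $4p$-th root of unity, chosen so that $1$ is a most frequent unimodular coefficient of $F_1$. Property 3 follows from the evaluation of $S_j$ and from $A^d\le q^{1/4}$.

By (6.1), both $F_0+2|F_1|$ and $\|F_j\|_1$ are at most $4Q(qQ)^{-1/2}A^d\le H$. This proves property 1.

Finally, $(\varphi\star k)*(\varphi\star k)=(\varphi*\varphi)\star(k*k)$. So (6.1) gives
$$\|F_j*F_j\|_\infty\le20Qq^{-1}A^{2d}\le H^2 .$$
Young's inequality now gives property 2. ∎

**The block.** Fix $\varepsilon$ and put $h=\lceil1/\varepsilon\rceil$. Take $n=1$ and $V$ as in (B1). In Lemma 5, take $r$ maximal with $Q\le e^{2\delta V}$. Since $\lambda\to\infty$,
$$\log Q\sim2\,\frac{1-\varepsilon}{1+\varepsilon}\,\lambda,\qquad\log q\asymp\lambda,\qquad J^d=e^{O(\lambda)}=e^{o(L)}.$$

The map $\nu(\mathbf m)=\sum_im_iJ^{i-1}$ is odd. On the box $|m_i|<J/2$ it is injective and satisfies $|\nu|\le J^d$. Choose $\tau\in(2\pi/v_0)\mathbb Z$ with $\tau\sim e^LJ^{-2d}$. The block consists of the pairs
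$$\big(\hat F_0(\mathbf m),\ 1-\delta+i\tau\nu(\mathbf m)\big),\qquad\big(\hat F_1(\mathbf m),\ 1-\delta+iT+i\tau\nu(\mathbf m)\big)$$
with nonzero coefficient, together with the conjugates of the pairs of the second kind. We choose $T\sim e^L$ so that the least positive ordinate with $b=1$ is exactly $e^L$. Conditions (B1) and (B2) hold.

To check (B3), put $\mathbf t=(\tau J^{i-1}w/2\pi)_{i\le d}$. Then
$$P_{\mathcal B}(w)=e^{-\delta w}\,\frac wV\sum_{k\ge1}\frac{\phi^{*k}(w/V)}k\Big[F_0^{*k}(\mathbf t)+2\Re\big(e^{iTw}F_1^{*k}(\mathbf t)\big)\Big].$$
By Lemma 5 the bracket is at most $3H^k$. On the support of $\phi^{*k}(w/V)$ we have $e^{-\delta w}\le Q^{-k/2}$. Therefore
$$P_{\mathcal B}(w)\le15q^{-1/4}g_1(w/V)=o(1).$$
So the family is good.

**Its zeros.** Consider zeros of the factors in $\sigma>\theta$. They are of three types.

* Suppose $|b|<1$. Then $|b|\le e^{-c\lambda}$, and Lemma 3(1) puts the zeros in $\sigma\le1-(1+c)\delta$. Their heights are $e^{L+o(L)}$, where $f(\log|t|)\sim\delta$. So they lie to the left of $C_f$.
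* Suppose $|b|=1$, and exclude the zero $s=\rho$ when $b=1$. Lemma 3(2) puts the zeros in $\sigma\le1-\delta-c/L$, at heights $\asymp e^L$. By (2.2) they lie to the left of $C_f$.
* The points $\rho$ with $b=1$ have $\beta=1-f(L)$ and $|\gamma|\ge e^L$. They lie on or to the left of $C_f$, and the lowest lies on it.

**Its error term.** Let $M$ be the number of pairs with $b=1$ and $\gamma>0$. For large $L$,
$$M\ge\frac{(Q/q)^2}{4p}\ge e^{4(1-3\varepsilon)\lambda}.\tag{6.2}$$
All these pairs have $\gamma\sim e^L$. By the choice of $\tau$, they also have $e^{i\gamma v_0}=\exp(ie^Lv_0)$.

Recall that $v_0/V\to\infty$. By Lemma 3(2), the $O(M)$ pairs with $|b|=1$ have $I_{b,\rho}(v_0)=\mathbf 1_{b=1}+o(1)$. By Lemma 3(1), the other pairs contribute to $D_{\mathcal B}(v_0)$ at most
$$e^{(1-\delta)v_0-L+O(\lambda)}\big(e^{-c\lambda v_0/V}+e^{-v_0/4}\big)=o\big(e^{(1-\delta)v_0-L}\big).$$
Since $\delta v_0+L=\omega(v_0)$, we conclude that
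$$D_{\mathcal B}(v_0)=-2M\,e^{v_0-\omega(v_0)}\big(\sin(e^Lv_0)+o(1)\big).\tag{6.3}$$

**Conclusion.** Apply Lemma 4 to these families with $\varepsilon=\varepsilon_j\downarrow0$. Write $v_j=-1/f'(L_j)$. By continuity we may choose $L_j$ so that $\sin(e^{L_j}v_j)=(-1)^j$.

If the $L_j$ increase fast enough, the later blocks contribute nothing at $v_j$. The earlier blocks contribute $O(e^{(1-c)v_j})$, with constants fixed before $L_j$ is chosen. This is negligible, because $\omega(v)=o(v)$. Now (6.2) and (6.3) prove Theorem 3(a). ∎

**Remark.** Take $f(u)=(1+u)^{-1/2}$. Then (6.2) gives
$$N(1-\delta_j,T_j)\ge T_j^{(4-o(1))\delta_j/(1-\theta)},\qquad T_j=2e^{L_j},\quad\delta_j\sim(\log T_j)^{-1/2}.$$
So for $\theta>1/2$ the constant $4$ in (1.2) cannot be lowered, whatever power of $\log T$ is allowed.

## 7. Proof of Theorem 3(b)

We need a cluster of zeros whose contributions cancel to high order at $v_0$.

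**Lemma 6.** For large $n$ there are complex numbers $w_0,\dots,w_{n-1}$ of modulus $O(n\log n)$ such that
$$S(y)=\sum_je^{w_j(1+y)}$$
vanishes to order at least $n-1$ at $y=0$.

*Proof.* For distinct $w_j$, Lagrange interpolation gives
$$\sum_j\frac{w_j^m}{\prod_{k\ne j}(w_j-w_k)}=0\qquad(0\le m\le n-2).$$
So it suffices to make $e^{w_j}\prod_{k\ne j}(w_j-w_k)$ independent of $j$.

Let $R=\lceil10\log n\rceil$. We seek $w_j=2\pi iRj+\xi_j$, where $\xi_j=d_0+\dots+d_{j-1}$ and all $|d_j|\le2\log n$. Such $w_j$ are distinct. Put
$$A_j=\sum_{k\ne j}\log\Big(1+\frac{\xi_j-\xi_k}{2\pi iR(j-k)}\Big).$$
Each fraction here has modulus at most $1/30$, and
$$\prod_{k\ne j}(w_j-w_k)=(2\pi iR)^{n-1}(-1)^{n-1-j}\,j!\,(n-1-j)!\;e^{A_j}.$$
It therefore suffices to solve
$$d_j=\pi i+\log\frac{n-1-j}{j+1}-(A_{j+1}-A_j)\qquad(0\le j\le n-2).\tag{7.1}$$

Pair the term $k+1$ of $A_{j+1}$ with the term $k$ of $A_j$. The two fractions differ by
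$$\frac{|d_j-d_k|}{2\pi R|j-k|}\le\frac1{15|j-k|}.$$
Two bounded terms remain unpaired. Hence $|A_{j+1}-A_j|\le\frac17\log n+O(1)$.

For large $n$, the right side of (7.1) thus maps the polydisc $\{|d_j|\le2\log n\}$ continuously into itself. Brouwer's fixed point theorem gives a solution. ∎

**The block.** Fix $\varepsilon$ and put $n=\lfloor(1-3\varepsilon)\lambda/\log\lambda\rfloor$. Define $V$ by (B1). Then $V=L^{\alpha+o(1)}$ and $\delta V\ge\log\lambda$. Take the pairs $(1,\rho_j)$ and their conjugates, where
$$\rho_j=1-\delta+ie^L+w_j/v_0 .$$

Adding one real number to all the $w_j$ preserves the order of vanishing of $S$. Choose this number so that all the $\rho_j$ lie on or to the left of $C_f$, with at least one on it. Since $f(\log\gamma_j)=\delta+O(e^{-L})$, we then have $\max_j\Re w_j=o(1)$. We still have $w_j\ll n\log n=o(v_0)$.

Conditions (B1) and (B2) hold, with two clusters. Condition (B3) holds because
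$$|P_{\mathcal B}|\ll ne^{-\delta V}\le n/\lambda=o(1).$$
By Lemma 3(2) and (2.2), all zeros of the factors in $\sigma>\theta$, other than the $\rho_j$ and their conjugates, lie to the left of $C_f$.

**Its error term.** Write $v=v_0(1+y)$. We have $1/\rho_j=(ie^L)^{-1}(1+O(e^{-L}))$. So Lemma 3(2) gives
$$|D_{\mathcal B}(v)|\,e^{\omega(v)-v}\ll e^{-E(v)}\Big(|S(y)|+ne^{1+y}\big(e^{-L}+e^{-cv/V}\big)\Big).\tag{7.2}$$

Suppose first that $|y|\le\delta^{1/2}\log L$. Then $v/V\asymp L/\log L$, so the terms after $|S(y)|$ are negligible. Taylor's theorem gives, for some constant $C$,
$$|S(y)|\ll n\,\frac{(C|y|n\log n)^{n-1}}{(n-1)!}\le\exp\Big(-(1+o(1))\frac n2\log\frac1\delta\Big)=e^{-(1-3\varepsilon+o(1))c_\alpha\lambda}.$$
In this range $E(v)\ge0$ and $\lambda(v)\sim\lambda$.

Suppose next that $|y|>\delta^{1/2}\log L$ and $v\ge V$. Then (2.3) gives $E(v)\gg(1+|y|)\lambda\log^2L$. The bracket in (7.2) is $O(ne^{1+y})$, and $\lambda(v)\ll(1+|y|)\lambda$.

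Combining the two ranges, we find that as $L\to\infty$,
$$|D_{\mathcal B}(v)|\le o(1)\cdot\exp\big(v-\omega(v)-(1-4\varepsilon)c_\alpha\lambda(v)\big),\tag{7.3}$$
uniformly for $v\ge V$. For $v<V$ we have $D_{\mathcal B}(v)=0$.

**Conclusion.** Apply Lemma 4 with $\varepsilon=\varepsilon_j\downarrow0$. Take $L_j$ so large that the factor $o(1)$ in (7.3) is at most $2^{-j}$.

Fix $m$. The blocks with $j<m$ contribute $O_m(x^{1-c})$ to $\Delta(x)$, for some $c=c(m)>0$. The other blocks together contribute at most
$$x\exp\big(-\omega(v)-(1-4\varepsilon_m)c_\alpha\lambda(v)\big).$$
Since $m$ is arbitrary, Theorem 3(b) follows. ∎
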